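\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rev}{rev}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\Part}{\mathcal P}

\title{Minimal Functions on Free Homogeneous Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{random hypergraph, free amalgamation, minimal function, local clone, Ramsey theory, reduct}

\begin{document}

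\begin{abstract}
We determine the minimal functions on every homogeneous $k$-uniform hypergraph with free amalgamation, for every $k\geq 2$, and decide which of them generate each other. Each is a constant, an injection onto a complete or an edgeless set, a switch, or a binary injection from one of three explicit families. For the random $k$-uniform hypergraph this yields an exact formula for the number of minimal functions, which is $12$ for $k=2$, is $43$ for $k=3$, and exceeds $2^{67}$ for $k=4$. In particular, two of the $14$ functions that Bodirsky and Pinsker listed for the random graph are not minimal. As model-theoretic corollaries we classify the first-order reducts of all these hypergraphs and show that they are model-complete.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Free homogeneous hypergraphs}
Fix $k\geq 2$; all hypergraphs are $k$-uniform. A countable hypergraph is \emph{homogeneous} iff its automorphisms extend all isomorphisms between its finite induced subhypergraphs. Its \emph{age} is the class of finite hypergraphs that embed into it. It is \emph{free homogeneous} iff, in addition, its age is closed under \emph{free amalgamation}: if two members agree on their intersection, then their union, with no further edges, is again a member. Examples are the \emph{random hypergraph} $G_k$, whose age consists of all finite hypergraphs, and for $n>k$ the \emph{Henson hypergraph} $H_{k,n}$, whose age consists of those without a complete subhypergraph on $n$ vertices. Already for $k=3$ there are continuum many examples~\cite{AL}.

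Throughout, $\Gamma=(V;E)$ is a countably infinite free homogeneous hypergraph with at least one edge. The edgeless case is covered by~\cite{BK}.

\subsection{Minimal functions}
The minimal functions on $\Gamma$ are the generators of least arity of the atoms in the lattice of closed clones containing $\Aut(\Gamma)$. Bodirsky and Pinsker~\cite{BP} proved that every non-trivial function on the random graph $G_2$ generates one of $14$ functions. We solve the problem for all $\Gamma$ with a single list, which depends only on $k$: the minimal functions on $\Gamma$ are those entries of the list that exist on $\Gamma$.

For $k=2$ the list has $12$ entries. The difference from~\cite{BP} is due to an $E$-dominated injection $f$ of type $p_1$ and its dual. They are asserted there to be minimal, but $f(x,f(x,y))$ is non-trivial and does not generate $f$; see Subsection~\ref{sub:graph}. For $k\geq 3$ two new features appear. Some switches are not minimal, and which ones are is governed by the binary expansion of $k+1$. Moreover, most minimal binary functions depend on a linear order which is not definable in $\Gamma$.

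\subsection{Ramsey theory}
We follow the strategy of~\cite{BP}: we treat unary functions first, then produce binary injections, and then make these canonical by means of the theorem of Ne\v{s}et\v{r}il and R\"odl~\cite{NR}. The last step is used in the fixed point form of~\cite{BPcan}. Since $k$ is arbitrary, behaviors cannot be checked one at a time. For unary functions we instead cancel the changes made by a function, one layer after another, by switches. For binary functions we study how a single canonical injection acts on the compact space of all injections of the clone.

\subsection{Groups and monoids}
Thomas classified the closed supergroups of the automorphism groups of the random graph and the Henson graphs~\cite{T91} and of the random hypergraphs~\cite{T96}. The switches that we use come from his work. The closed monoids above $\Aut(G_2)$ are studied in~\cite{T96,BP}. We extend these results to every $\Gamma$ by one argument, which does not rely on them.

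\subsection{Universal algebra and constraint satisfaction}
Marimon and Pinsker~\cite{MaP} determined the possible types of minimal operations above an arbitrary permutation group. Their theorem implies that minimal functions on $\Gamma$ are at most binary, but does not say which binary functions are minimal. Canonical binary injections on the Henson graphs are analyzed in~\cite{BMPP}. Mottet, Nagy and Pinsker~\cite{MNP} proved a complexity dichotomy for the constraint satisfaction problems of reducts of $G_k$, $H_{k,n}$ and further hypergraphs. Their proof avoids classifying the groups or the minimal functions. They discovered that an external linear order is unavoidable in the study of polymorphisms of hypergraphs; our list shows that this is so already for the atoms.

\subsection{Structure of this paper}
The results are stated in Section~\ref{sect:results}, and Section~\ref{sect:model} translates them into model theory. Section~\ref{sect:ramsey} collects our tools. Unary functions are the subject of Section~\ref{sect:unary}. We obtain binary injections in Section~\ref{sect:inj} and finish the proof of the main theorem in Section~\ref{sect:binary}. Section~\ref{sect:count} evaluates the list in examples.

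\section{Results}\label{sect:results}

\subsection{The minimal functions result}
We use the terminology of~\cite{BP}. An operation $f$ on $V$ \emph{generates} $g$ iff on each finite set, $g$ agrees with some term in $f$ and automorphisms of $\Gamma$. The functions generated by $f$ form a \emph{closed clone}: a set of operations that contains the projections and is closed under composition and pointwise limits. Two functions are \emph{equivalent} iff each generates the other. The \emph{trivial} functions are the self-embeddings of $\Gamma$, possibly with dummy variables. A non-trivial $f$ is \emph{minimal} iff every non-trivial function that it generates is equivalent to $f$ and has at least the arity of $f$.

The \emph{color} $\chi(T)\in\{0,1\}$ of a $k$-set $T\subseteq V$ is $1$ iff $T$ is an edge. For an injection $f\colon V^l\to V$ and a $k$-set $S\subseteq V^l$ we put $\chi_f(S):=\chi(f[S])$. By homogeneity, injections with the same coloring $\chi_f$ are equivalent. A prescribed coloring belongs to some injection iff all finite parts of the hypergraph that it defines on $V^l$ lie in the age of $\Gamma$. In this case we say that the function \emph{exists} on $\Gamma$. On $G_k$ all functions defined below exist.

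Let $e_N$ and $e_E$ be unary injections whose images are edgeless and complete, respectively. For $0\leq i<k$, the \emph{switch} $\sw_i$ is a unary injection which, for some $i$-set $B$, changes the color of exactly those $k$-sets that contain $B$. Up to equivalence $B$ does not matter, since $\Aut(\Gamma)$ is transitive on $i$-sets. Set
$$I_k:=\{(k+1)\bmod 2^v \mid 2^v \text{ occurs in the binary expansion of } k+1\}.$$

To describe the binary functions, fix a linear order $\prec$ on $V$ such that $(\Gamma,\prec)$ is the homogeneous structure whose age consists of all linear orderings of members of the age of $\Gamma$. Let $\pi_1,\pi_2\colon V^2\to V$ be the projections. A $k$-set $S\subseteq V^2$ has a $0$-$1$ matrix $A(S)$: its rows and columns are indexed by $\pi_1[S]$ and $\pi_2[S]$ in increasing order, and its ones mark the points of $S$. Let $r_1(S)$ and $r_2(S)$ be the sequences of row sums and of column sums. They are compositions of $k$. The \emph{shape} of a composition is the partition obtained by forgetting the order of its terms.

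Let $\Part$ be the set of partitions of $k$ other than $1+\dots+1$. For $\Lambda\subseteq\Part$, let $\Comp(\Lambda)$ be the set of compositions with shape in $\Lambda$. Let $\Mat(\Lambda)$ be the set of $0$-$1$ matrices with $k$ ones and no zero row or column whose row sums and column sums both have shape in $\Part\setminus\Lambda$.

\begin{defn}\label{def:types}
Let $\Lambda\subseteq\Part$, $\gamma\colon\Comp(\Lambda)\to\{0,1\}$ and $\delta\colon\Mat(\Lambda)\to\{0,1\}$. A coordinate $j\in\{1,2\}$ \emph{decides} a $k$-set $S\subseteq V^2$ iff $\pi_j$ is injective on $S$ or $r_j(S)\in\Comp(\Lambda)$. Its \emph{vote} is $\chi(\pi_j[S])$ in the first case and $\gamma(r_j(S))$ in the second. Thus no coordinate decides $S$ iff $A(S)\in\Mat(\Lambda)$.

Let $f\colon V^2\to V$ be an injection with $\chi_f(S)=\delta(A(S))$ whenever no coordinate decides $S$. We say that $f$ is
\begin{itemize}
\item \emph{of type $p_1(\Lambda,\gamma,\delta)$} iff for all other $S$, $\chi_f(S)$ is the vote of the first coordinate that decides $S$;
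\item \emph{of type $\max(\Lambda,\delta)$} iff for all other $S$, $\chi_f(S)$ is the largest vote of a deciding coordinate, where $\gamma\equiv 1$;
\item \emph{of type $\min(\Lambda,\delta)$} iff for all other $S$, $\chi_f(S)$ is the smallest vote of a deciding coordinate, where $\gamma\equiv 0$.
\end{itemize}
In the last two types we require $\delta$ to be \emph{symmetric}, that is, invariant under permuting rows, permuting columns, and transposition.
\end{defn}

Write $\rev$ for the reversal of compositions. Let $\D$ be the group of order $8$ that acts on matrices by reversing the order of the rows, reversing the order of the columns, and transposing.

\begin{theorem}\label{thm:main}
Up to equivalence, the minimal functions on $\Gamma$ are precisely those of the following functions that exist on $\Gamma$:
\begin{enumerate}
\item a constant operation;
\item $e_N$;
\item $e_E$;
\item $\sw_i$, for $i\in I_k$;
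\item a binary injection of type $p_1(\Lambda,\gamma,\delta)$;
\item a binary injection of type $\max(\Lambda,\delta)$;
\item a binary injection of type $\min(\Lambda,\delta)$.
\end{enumerate}
Every non-trivial function on $\Gamma$ generates one of them. Functions of types $p_1(\Lambda,\gamma,\delta)$ and $p_1(\Lambda',\gamma',\delta')$ are equivalent iff $\Lambda'=\Lambda$, $\gamma'\in\{\gamma,\gamma\circ\rev\}$, and $\delta'=\delta\circ\sigma$ for some $\sigma\in\D$. There are no other equivalences between different entries.
\end{theorem}

Let $g_\Lambda$ be the number of maps $\gamma$ up to reversal, $d_\Lambda$ the number of maps $\delta$ up to $\D$, and $s_\Lambda$ the number of symmetric maps $\delta$.

\begin{cor}\label{cor:count}
Up to equivalence, the number of minimal functions on $G_k$ is
$$N_k=3+|I_k|+\sum_{\Lambda\subseteq\Part}(g_\Lambda d_\Lambda+2s_\Lambda).$$
We have $N_2=12$, $N_3=43$, $N_4>2^{67}$, and
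$$\log_2N_k\sim\frac{e^{-(\ln 2)^2/2}\,k!}{4(\ln 2)^{2k+2}}\qquad(k\to\infty).$$
Each Henson graph $H_{2,n}$ has exactly four minimal functions.
\end{cor}

Complementation does not change the automorphism group. Hence, by~\cite{LW}, Theorem~\ref{thm:main} and~\cite{BK} cover all primitive countably infinite homogeneous graphs. The theorem does not extend to all homogeneous hypergraphs. On the disjoint union of infinitely many infinite cliques, a function that collapses each clique to one of its points is minimal and is not in the list. We do not treat such structures.

\subsection{Results on groups and monoids}
If $J\subseteq\{0,\dots,k-1\}$ and $\sw_i$ exists for all $i\in J$, let $\M_J$ be the smallest closed monoid containing $\Aut(\Gamma)$ and these switches. Call such a set $J$ \emph{saturated} iff $j\in J$ whenever $0\leq j\leq i\in J$ and $\binom{k-j}{i-j}$ is odd.

\begin{theorem}\label{thm:monoids}
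A closed monoid $\M\supseteq\Aut(\Gamma)$ that contains no constant operation, and neither $e_N$ nor $e_E$, equals $\M_J$ for exactly one saturated set $J$.
\end{theorem}

\begin{theorem}\label{thm:groups}
The closed permutation groups containing $\Aut(\Gamma)$ are $\Sym(V)$ and the groups $\M_J\cap\Sym(V)$ for saturated $J$. They are pairwise distinct, and $\M_J\cap\Sym(V)$ is dense in $\M_J$.
\end{theorem}

\section{Model-theoretic corollaries}\label{sect:model}

Nothing in this section is needed later. A \emph{reduct} of $\Gamma$ is a structure on $V$ whose relations are first-order definable in $\Gamma$. Reducts are $\omega$-categorical. Hence a relation is first-order definable in a reduct iff the automorphisms of the reduct preserve it, and primitive positive definable iff its polymorphisms do~\cite{BN}. Theorems~\ref{thm:main} and~\ref{thm:groups} therefore give the following.

\begin{cor}
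Up to primitive positive interdefinability, the maximal proper reducts of $\Gamma$ correspond bijectively to the equivalence classes in Theorem~\ref{thm:main}. Up to first-order interdefinability, $\Gamma$ has at most $2^k+1$ reducts: one for each saturated set, and $(V;=)$.
\end{cor}

So Thomas' conjecture~\cite{T91}, that a homogeneous structure in a finite relational language has finitely many reducts, holds for all free homogeneous uniform hypergraphs.

\begin{cor}
Every reduct of $\Gamma$ is model-complete.
\end{cor}
\begin{proof}
As in~\cite{BP}, it suffices to show that the automorphisms of the reduct are dense in its monoid $\M$ of self-embeddings. If $\M$ contains $e_N$ or $e_E$, then all injective tuples of the same length satisfy the same atomic formulas of the reduct, so every permutation is an automorphism. Otherwise Theorems~\ref{thm:monoids} and~\ref{thm:groups} apply.
\end{proof}

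\section{Ramsey-theoretic preliminaries}\label{sect:ramsey}

Free amalgamation and the homogeneity of $(\Gamma,\prec)$ give two facts.
\begin{itemize}
\item[(O)] Every linear order on a finite subset of $V$ is carried to $\prec$ by some automorphism of $\Gamma$.
\item[(F)] If $F,X\subseteq V$ are finite and $D\subseteq F\cap X$, then some $\alpha\in\Aut(\Gamma)$ fixes $D$ pointwise, maps $X\setminus D$ above $F$, and is such that no edge inside $F\cup\alpha[X]$ meets both $F\setminus D$ and $\alpha[X\setminus D]$.
\end{itemize}

We also use the following standard form of \emph{compactness} (see~\cite{BPcan}). Let $f_1,f_2,\dots$ be functions of the same arity in a closed clone or monoid containing $\Aut(\Gamma)$. Then this clone or monoid contains a function $f$ such that on each finite set, $f$ agrees with infinitely many $f_n$ up to composition with an automorphism on the left. This follows from K\"onig's lemma, as $\Aut(\Gamma)$ has finitely many orbits on tuples of each length. In particular, the colorings $\chi_f$ of the $l$-ary injections in the clone or monoid form a closed set in the product topology.

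A topological group is \emph{extremely amenable} iff each of its continuous actions on a non-empty compact Hausdorff space has a fixed point. The age of $\Gamma$ is defined by forbidding hypergraphs in which any two vertices lie in a common edge. For such an age the Ramsey theorem of~\cite{NR} implies that $\Aut(\Gamma,\prec)$ is extremely amenable~\cite[Theorem~6.11]{KPT}. Finite products and open subgroups of extremely amenable groups are extremely amenable~\cite{KPT,BPT}. This yields the next lemma.

\begin{lem}\label{lem:fix}
Let $\G$ be $\Aut(\Gamma,\prec)^2$, or the pointwise stabilizer of a finite set in $\Aut(\Gamma,\prec)$. Let $\G$ act with open stabilizers on a countable set $Y$. Then every non-empty closed $\G$-invariant subset of $\{0,1\}^Y$ has a $\G$-invariant element.
\end{lem}

In our applications $Y$ consists of finite sets or multisets of points of $V$ or $V^2$.

\section{Unary functions}\label{sect:unary}

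In this section $\M$ is a closed monoid containing $\Aut(\Gamma)$.

\begin{lem}\label{lem:noninj}
If $\M$ contains a non-injective function, then it contains a constant, $e_N$, or $e_E$.
\end{lem}
\begin{proof}
If $\M$ can collapse every pair of vertices, then it can collapse every finite set, so it contains a constant. For $k\geq3$ this is the only case, since all pairs lie in one orbit. So assume that $k=2$, and that pairs of color $1-a$ can be collapsed whereas pairs of color $a$ cannot. Then $\M$ maps pairs of color $a$ to pairs of color $a$. Collapsing a pair of color $1-a$ in a finite set therefore decreases the number of such pairs. By iteration and compactness, $\M$ contains functions whose image has only pairs of color $a$.

Apply Lemma~\ref{lem:fix} to the kernels of these functions. We obtain one such function $g$ for which it depends only on the color of a pair whether $g$ collapses it. By free amalgamation, there are three vertices with two pairs of color $1-a$ and one of color $a$. As the latter is not collapsed, $g$ collapses no pair. So $g$ is $e_N$ or $e_E$.
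\end{proof}

\begin{lem}\label{lem:link}
Suppose that $\M$ contains neither $e_N$ nor $e_E$. Let $D\subseteq V$ and $\varphi\colon\{0,1\}\to\{0,1\}$ be such that $\varphi(\chi(T_0))\neq\chi(T_0)$ for some $k$-set $T_0\supseteq D$. Suppose that for every finite $X\supseteq D$ there is an injection $g\in\M$ such that, for all $k$-sets $T\subseteq X$,
$$\chi_g(T)=\begin{cases}\varphi(\chi(T))&\text{if }D\subseteq T,\\ \chi(T)&\text{otherwise.}\end{cases}$$
Then $|D|<k$, $\varphi$ is the transposition, and $\sw_{|D|}\in\M$.
\end{lem}
\begin{proof}
If $|D|=k$, then only one value of $\varphi$ matters and we may take $\varphi$ to be constant. Suppose that $\varphi$ is constant with value $a$. Given a finite set and a $k$-subset of color $1-a$, move this subset onto $T_0$ by an automorphism and apply a suitable $g$. The subset receives color $a$, and no $k$-subset loses color $a$. Iteration and compactness yield $e_N$ or $e_E$, a contradiction. So $|D|<k$ and $\varphi$ is the transposition, and compactness gives the switch.
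\end{proof}

From now on colors are added modulo $2$. For a unary injection $f$ let $\Delta_f:=\chi_f+\chi$, so that $\Delta_{gf}(T)=\Delta_g(f[T])+\Delta_f(T)$. For $B\subseteq V$ let $[B]$ be the indicator function of the $k$-sets containing $B$. Let $L_J$ be the closure of the linear span of the functions $[B]$ with $|B|\in J$. Note that arbitrary sums of distinct such $[B]$ are pointwise finite and belong to $L_J$.

Composing $g$ with the switch at $g[B]$ adds $[B]$ to $\Delta_g$. By compactness we get:
\begin{equation}\label{eq:add}
\text{if }\M\supseteq\M_J,\text{ then }\{\Delta_g\mid g\in\M\text{ injective}\}\text{ is closed under adding members of }L_J.
\end{equation}
The injections $f$ with $\Delta_f\in L_J$ form a closed monoid that contains the generators of $\M_J$. By~\eqref{eq:add}, this monoid equals $\M_J$.

\begin{prop}\label{prop:cancel}
Suppose that $\M$ consists of injections and contains neither $e_N$ nor $e_E$. Then $\M=\M_J$, where $J:=\{i<k\mid\sw_i\in\M\}$.
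\end{prop}
\begin{proof}
Let $f\in\M$ and let $F\subseteq V$ be finite. Let $Z$ be the set of all $\Delta_g$, for $g\in\M$, such that $\Delta_g+\Delta_f$ agrees with a member of $L_J$ on the $k$-subsets of $F$. We show that $0\in Z$. As $F$ is arbitrary, this gives $\Delta_f\in L_J$, as required.

List the subsets of $F$ with at most $k$ elements as $C_1,\dots,C_m$, in order of non-decreasing size. Let $Z_j$ consist of those $\xi\in Z$ that vanish on all $T$ with $T\cap F\in\{C_1,\dots,C_j\}$. Then $Z_0=Z$ contains $\Delta_f$, and $Z_m\subseteq\{0\}$. So it suffices to assume $Z_{j-1}\neq\emptyset$ and to prove $Z_j\neq\emptyset$.

Put $C:=C_j$. The set $Z_{j-1}$ is closed, and it is invariant under precomposition with self-embeddings that fix $F$ pointwise. By~\eqref{eq:add}, it is also invariant under adding $[D]$ whenever $D\supseteq C$ and $|D|\in J$. Let $U$ be the set of vertices above all vertices of $F$, and let $\T$ be the family of $k$-sets $T$ with $C\subseteq T\subseteq C\cup U$. By the homogeneity of $(\Gamma,\prec)$, there is an embedding of $\Gamma$ into $F\cup U$ that fixes $F$ pointwise. Hence it is enough to find $\xi\in Z_{j-1}$ that vanishes on $\T$.

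A \emph{mixed edge} of $T\in\T$ is an edge inside $F\cup T$ that meets both $F\setminus C$ and $U$. The \emph{root} $\rho(T)$ is the shortest $\prec$-initial segment of $T$ which contains $C$ and is such that $F\cup\rho(T)$ contains all mixed edges of $T$. Let $\G$ be the pointwise stabilizer of $F$ in $\Aut(\Gamma,\prec)$. Roots have the following properties, where $D=\rho(T_0)$ for some $T_0\in\T$.
\begin{itemize}
\item[(a)] \emph{If $D\subseteq T\in\T$, then $D\subseteq\rho(T)$.} Indeed, unless $D=C$, the largest vertex of $D$ lies in a mixed edge of $T_0$, and this is also a mixed edge of $T$.
\item[(b)] \emph{Members of $\T$ with root $D$ and the same color lie in the same $\G$-orbit.} Indeed, if $\rho(T)=D$, then $T\setminus D$ lies above $F\cup D$, and the only possible edge inside $F\cup T$ that meets $T\setminus D$ is $T$ itself.
\item[(c)] \emph{Let $X\supseteq D$ be finite, and let $\alpha$ be given by \textup{(F)} for the sets $F\cup D$, $X$ and $D$. Then every $k$-set $T\subseteq\alpha[X]$ satisfies $T\cap F\subseteq C$. If $C\subseteq T$, then $T\in\T$ and $\rho(T)\subseteq D$, with equality iff $D\subseteq T$.} Indeed, $\alpha[X\setminus D]$ lies above $F\cup D$ and meets no mixed edge of $T$. The assertion about equality follows from (a).
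\end{itemize}

We claim that for $0\leq i\leq k+1$ there is a $\G$-invariant $\xi\in Z_{j-1}$ that vanishes on all $T\in\T$ with $|\rho(T)|<i$. The case $i=k+1$ finishes the proof, and the case $i=0$ is Lemma~\ref{lem:fix}. Suppose that $\xi=\Delta_g$ works for $i$, and set
$$W:=\{\rho(T)\mid T\in\T,\ |\rho(T)|=i,\ \xi(T)=1\}.$$
Let $D\in W$. By (b), there is a map $\varphi$ with $\chi_g(T)=\varphi(\chi(T))$ for all $T\in\T$ with root $D$. For $X$ and $\alpha$ as in (c), consider a $k$-set $T\subseteq\alpha[X]$. If $C\not\subseteq T$, then $T\cap F\subsetneq C$, so $\xi(T)=0$. If $C\subseteq T$ but $D\not\subseteq T$, then $|\rho(T)|<i$, so again $\xi(T)=0$. If $D\subseteq T$, then $\rho(T)=D$. Thus the functions $g\alpha$ satisfy the hypothesis of Lemma~\ref{lem:link}. It follows that $i\in J$, and that $\xi(T)=1$ for \emph{all} $T\in\T$ with root $D$.

Consequently $\xi':=\xi+\sum_{D\in W}[D]$ belongs to $Z_{j-1}$. It is $\G$-invariant because $W$ is. By (a), a set $T\in\T$ with $|\rho(T)|\leq i$ contains $D\in W$ iff $\rho(T)=D$. So $\xi'$ vanishes on all these sets, and works for $i+1$.
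\end{proof}

Next we compare the switches. Binomial criteria of the following kind are familiar from the theory of permutation modules on $k$-sets~\cite{Gray}; we give a direct proof.

\begin{lem}\label{lem:parity}
The monoid $\M_J$ contains neither $e_N$ nor $e_E$. For $j<k$, it contains $\sw_j$ iff $\binom{k-j}{i-j}$ is odd for some $i\in J$ with $i\geq j$.
\end{lem}
\begin{proof}
Take $k$ disjoint pairs whose union contains exactly one edge, this edge being a transversal of the pairs. A set with fewer than $k$ elements lies in an even number of the $2^k$ transversals. Hence for $f\in\M_J$ the sum of $\chi_f$ over the transversals equals that of $\chi$, which is $1$. For $e_N$ and $e_E$ the sum is $0$.

Let $B=\{b_1,\dots,b_j\}$. The sum of $[I]$ over all $i$-sets $I\supseteq B$ equals $\binom{k-j}{i-j}[B]$, which proves one implication. For the other, suppose that $[B]\in L_J$. On the $k$-subsets of a large finite set $X\supseteq B$ write
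$$[B]=\sum_{I\subseteq X,\ |I|\in J}w(I)\,[I].$$
By Ramsey's theorem there is a $k$-set $Y\subseteq X\setminus B$ such that for $I\subseteq B\cup Y$ the coefficient $w(I)$ depends only on $I\cap B$ and $|I|$. Write $Y=\{b_1',\dots,b_j'\}\cup R$, where $|R|=k-j$. Sum the equation over the $2^j$ sets that consist of $R$ and one element of each pair $\{b_l,b'_l\}$. The left side gives $1$. A set $I$ lies in an odd number of these sets iff it consists of one element of each pair and a subset of $R$. For given $I\cap B$ and $|I|=i\geq j$ there are $\binom{k-j}{i-j}$ such sets $I$, all with the same coefficient. So one of these binomial coefficients is odd.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:monoids} and~\ref{thm:groups}]
Theorem~\ref{thm:monoids} follows from Lemma~\ref{lem:noninj}, Proposition~\ref{prop:cancel} and Lemma~\ref{lem:parity}.

If $\sw_i$ exists, then the age of $\Gamma$ is closed under changing the colors of all $k$-sets that contain a given $i$-set. Making this change in $\Gamma$ gives a hypergraph with the extension property for the same age, which is therefore isomorphic to $\Gamma$. So $\sw_i$ can be chosen bijective. As $L_J$ is invariant under all permutations of $V$, the set $\M_J\cap\Sym(V)$ is a group, and it is dense in $\M_J$. By Lemma~\ref{lem:parity}, these groups are distinct for distinct saturated $J$, and differ from $\Sym(V)$.

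Now let $\G\supseteq\Aut(\Gamma)$ be a closed group, and let $\M$ be its closure in $V^V$. Then $\M$ consists of injections and $\G=\M\cap\Sym(V)$. If $\M$ contains $e_N$ or $e_E$, then $\G$ is transitive on injective tuples of each length, so $\G=\Sym(V)$. Otherwise Theorem~\ref{thm:monoids} applies.
\end{proof}

\begin{prop}\label{prop:unary}
Those functions in \textup{(1)--(4)} of Theorem~\ref{thm:main} that exist on $\Gamma$ are minimal and pairwise inequivalent. Every non-trivial unary function generates one of them.
\end{prop}
\begin{proof}
Up to dummy variables, a non-trivial function generated by a constant is constant. One generated by $e_N$ or $e_E$ is an injection with edgeless or complete image, respectively. So these three functions are minimal and inequivalent.

By Theorem~\ref{thm:monoids}, every non-trivial unary function generates one of these three or a switch. By Lemma~\ref{lem:parity}, a switch $\sw_i$ generates none of the three, and generates $\sw_j$ only if $j\leq i$. Hence $\sw_i$ is minimal iff it generates no $\sw_j$ with $j<i$, and every switch generates a minimal one.

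Put $m:=k-i$. By Lucas' theorem, $\binom{k-j}{i-j}=\binom{k-j}{m}$ is odd iff every power of two in the binary expansion of $m$ occurs in that of $k-j$. The least integer above $m$ with this property is $m+2^v$, where $2^v$ is the least power of two in the expansion of $m+1$. So $\sw_i$ is minimal iff $i<2^v$. Since $k+1=(m+1)+i$, this is equivalent to $i\in I_k$.
\end{proof}

\section{Producing binary injections}\label{sect:inj}

A function is \emph{essential} iff it depends on more than one variable. In this section, $\C\supseteq\Aut(\Gamma)$ is a closed clone that contains an essential function and whose unary members are all self-embeddings of $\Gamma$.

\begin{prop}\label{prop:inj}
$\C$ contains a binary injection.
\end{prop}

Statements of this kind are known; see~\cite{BK,BP,BMPP,MNP}. We include a short proof that works for every $\Gamma$. Its first step and its final induction follow~\cite{BK,BP}.

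The assumption on the unary members implies that $\C$ preserves every orbit of tuples of $\Aut(\Gamma)$. It also preserves $\neq$, because $x\neq y$ iff there is a $(k-1)$-tuple $z$ such that $(x,z)$ enumerates an edge and $(y,z)$ enumerates a $k$-set that is not an edge.

Call a pair of distinct vertices \emph{free} iff it is not an edge; for $k\geq3$ all pairs are free. The free pairs form one orbit, and any two vertices have a common free neighbor. Let $O$ be any orbit of pairs of distinct vertices. It is symmetric, and by free amalgamation the two vertices of a free pair have a common $O$-neighbor. Hence \emph{any two vertices are joined by an $O$-walk of length $4$}. We write $O(c)$ for the infinite set of $O$-neighbors of $c$, and $a\sim b$ for tuples in the same orbit.

\begin{lem}\label{lem:ess}
$\C$ contains a binary essential function.
\end{lem}
\begin{proof}
Suppose not, and let $f\in\C$ be $n$-ary and depend on its first variable. For $b\in V^{n-1}$ put $u_b:=f(\cdot,b)$. If $b,b'$ form a free pair in each coordinate, then $u_b$ and $u_{b'}$ both arise by fixing $y$ in a single function of the form $f(x,\alpha_2(y),\dots,\alpha_n(y))$ with $\alpha_l\in\Aut(\Gamma)$. As this function is not essential, $u_b=u_{b'}$ or both are constant. Some $u_b$ is not constant, and any two tuples have a common neighbor in the above sense. So all $u_b$ are equal, and $f$ is not essential. This contradicts the assumption on $\C$.
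\end{proof}

\begin{lem}\label{lem:two}
Let $g\in\C$ be binary and essential, and let $a,b\in V^3$ satisfy $a_1\neq a_2$ and $b_1\neq b_2$. Then there are $a'\sim a$ and $b'\sim b$ such that
$$g(a'_1,b'_3)\neq g(a'_2,b'_3)\quad\text{and}\quad g(a'_3,b'_1)\neq g(a'_3,b'_2).$$
\end{lem}
\begin{proof}
By symmetry we may assume that $a_1\neq a_3$ and $b_1\neq b_3$. Let $O$ and $O'$ be the orbits of $(a_1,a_3)$ and $(b_1,b_3)$. Call $(c,d)\in V^2$ \emph{horizontal} iff $g(\cdot,d)$ is constant on $O(c)$, and \emph{vertical} iff $g(c,\cdot)$ is constant on $O'(d)$.

Suppose that $g(p,d)=g(q,d)$ whenever $(p,q,c)\sim a$. We claim that $(c,d)$ is horizontal. Let $p,p'\in O(c)$ be distinct and such that no edge inside $\{c,p,p'\}$ contains both. Amalgamating two copies of $a$ freely over $\{a_2,a_3\}$, we find $q$ with $(p,q,c)\sim a\sim(p',q,c)$. Hence $g(p,d)=g(p',d)$. By (F), for any two elements of $O(c)$ there is a third that is related in this way to both. This proves the claim. The same argument applies to the second variable. So if the lemma fails, then every point is horizontal or vertical.

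Let $(c,d)$ be horizontal, $c'\in O(c)$, and $d'\in O'(d)$. Pick $c''\in O(c)\setminus\{c'\}$ and $d''\in O'(d')\setminus\{d\}$. If $(c',d')$ were vertical, then $g(c'',d)=g(c',d)=g(c',d'')$, although $g$ preserves $\neq$. So $(c',d')$ is horizontal. Using walks of length $4$ in both coordinates, we see that all points are horizontal or all are vertical. In the first case each $g(\cdot,d)$ takes equal values at the ends of every $O$-walk of length $2$, and so is constant. The second case is symmetric. Both contradict that $g$ is essential.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inj}]
By compactness it suffices to show that any $m$ pairs of distinct points of $V^2$ are separated simultaneously by some binary member of $\C$. For $m=1$ take a projection. For $m\geq2$, let $\{p,p'\}$ and $\{q,q'\}$ be two of the pairs. By induction, some $h_1\in\C$ separates all pairs other than $\{q,q'\}$, and some $h_2\in\C$ separates all pairs other than $\{p,p'\}$. We are done unless $h_1(q)=h_1(q')$ and $h_2(p)=h_2(p')$. In that case, apply Lemma~\ref{lem:two} to a function $g$ from Lemma~\ref{lem:ess} and to
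$$a=(h_1(p),h_1(p'),h_1(q)),\qquad b=(h_2(q),h_2(q'),h_2(p)).$$
Let $\alpha,\beta\in\Aut(\Gamma)$ send $a$ to $a'$ and $b$ to $b'$. Then $g(\alpha h_1,\beta h_2)$ separates the two chosen pairs. It separates the others because $g$ preserves $\neq$.
\end{proof}

\section{Minimal binary functions}\label{sect:binary}

For a closed clone $\C\supseteq\Aut(\Gamma)$, let $H=H(\C)$ be the set of colorings $\chi_t$ of the binary injections $t\in\C$. This set is closed, and it is invariant under $\Aut(\Gamma)^2$ and under exchanging the two coordinates. In this section $S$ ranges over the $k$-subsets of $V^2$.

\begin{prop}\label{prop:find}
A clone $\C$ as in Section~\ref{sect:inj} contains an injection of one of the types in Definition~\ref{def:types}.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:inj} and Lemma~\ref{lem:fix}, there is a binary injection $f\in\C$ such that $\chi_f$ is invariant under $\Aut(\Gamma,\prec)^2$. Thus $\chi_f(S)$ depends only on $A(S)$ and on the colors of those projections of $S$ that have $k$ elements.

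If $A(S)$ is the identity matrix, then $\chi_f(S)=b(\chi(\pi_1[S]),\chi(\pi_2[S]))$ for a fixed Boolean operation $b$. Since $\C$ preserves orbits, $b(0,0)=0$ and $b(1,1)=1$. After exchanging the variables of $f$ if necessary, $b$ is $\max$, $\min$, or the first projection.

For a composition $r=(r^1,\dots,r^n)$ of $k$ with $n<k$, consider the $n\times k$ matrix whose ones are in the first $r^1$ columns of the first row, the next $r^2$ columns of the second row, and so on. If this matrix is $A(S)$, then $\chi_f(S)=\varphi_r(\chi(\pi_2[S]))$ for a fixed map $\varphi_r\colon\{0,1\}\to\{0,1\}$. We record two closure properties of $H$.
\begin{itemize}
\item[(i)] If $h,h'\in H$, then $b(h,h')\in H$.
\item[(ii)] Let $<$ be a linear order on $V$, and let $r^<(S)$ be $r_1(S)$ computed with $<$ in place of $\prec$. If $h\in H$, then $\Phi_<h\in H$, where
$$\Phi_<h(S):=\begin{cases}b(\chi(\pi_1[S]),h(S))&\text{if $\pi_1$ is injective on }S,\\ \varphi_{r^<(S)}(h(S))&\text{otherwise.}\end{cases}$$
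\end{itemize}
As $H$ is closed, it suffices to realize these colorings on each finite $X\subseteq V^2$. Let $h=\chi_t$ and $h'=\chi_{t'}$. For (i), use $f(\alpha t,\beta t')$, where $\alpha,\beta$ are chosen by (O) so that $\alpha t$ and $\beta t'$ induce the same order on $X$. For (ii), use $f(\alpha\pi_1,\beta t)$, where $\alpha$ carries $<$ to $\prec$ on $\pi_1[X]$, and $\beta t$ is increasing for the lexicographic order that $<$ induces on $X$.

\smallskip
\textbf{Case 1: $b=\max$.} By (i) and closedness, $H$ has a pointwise largest element $h=\chi_g$. Being unique, $h$ is invariant under $\Aut(\Gamma)^2$ and under exchanging the coordinates. By (ii) and symmetry, $h(S)\geq\chi(\pi_j[S])$ whenever $\pi_j$ is injective on $S$. If both projections are injective on $S$, it follows that $h(S)$ is the maximum of their colors, because $\C$ preserves orbits.

If only $\pi_2$ is injective on $S$, then $h(S)$ depends only on $\chi(\pi_2[S])$ and on the shape of $r_1(S)$. For each shape it either always equals $\chi(\pi_2[S])$ or always equals $1$. Let $\Lambda$ be the set of shapes of the second kind. By symmetry, the same set $\Lambda$ describes $h$ when only $\pi_1$ is injective.

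Finally, let neither projection be injective on $S$. If $r_1(S)\in\Comp(\Lambda)$, then the injection $g(x,g(x,y))$ gives $S$ the color $1$, so $h(S)=1$ by maximality. The same holds if $r_2(S)\in\Comp(\Lambda)$. On the remaining sets $S$, invariance shows that $h(S)=\delta(A(S))$ for a symmetric $\delta$. So $g$ is of type $\max(\Lambda,\delta)$.

\smallskip
\textbf{Case 2: $b=\min$.} Exchange the roles of $0$ and $1$ in Case~1.

\smallskip
\textbf{Case 3: $b$ is the first projection.} Let $\Lambda$ be the set of shapes of those $r$ for which $\varphi_r$ is constant. Let $Y$ be the set of multisets of $k$ vertices whose multiplicities have shape in $\Lambda$, and write $\mu(S)$ for the multiset of first coordinates of $S$. For $\theta\colon Y\to\{0,1\}$ define an operator $P_\theta$ on colorings by
$$P_\theta h(S):=\begin{cases}\chi(\pi_1[S])&\text{if $\pi_1$ is injective on }S,\\ \theta(\mu(S))&\text{if }\mu(S)\in Y,\\ h(S)&\text{otherwise.}\end{cases}$$
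The set $\Theta$ of all $\theta$ with $P_\theta H\subseteq H$ is closed and $\Aut(\Gamma)$-invariant. We claim that it is not empty.

Given a finite $F\subseteq V$, compose the operators $\Phi_<^2$ for finitely many orders $<$ that together induce all linear orders of $F$. The composite maps $H$ into $H$. Consider a set $S$ with $\pi_1[S]\subseteq F$ on which $\pi_1$ is not injective. Each factor applies to the color of $S$ a map $\varphi_r^2$, where $r$ is determined by $\mu(S)$ and $<$. If $\mu(S)\notin Y$, then all these maps are the identity. If $\mu(S)\in Y$, then one of them is constant, because every rearrangement of $r_1(S)$ occurs. Hence on all $S$ with $\pi_1[S]\subseteq F$, the composite acts as $P_{\theta_F}$ for some $\theta_F$ that does not depend on $h$. As $F$ exhausts $V$, any accumulation point of the $\theta_F$ lies in $\Theta$.

By Lemma~\ref{lem:fix}, some $\theta\in\Theta$ is invariant under $\Aut(\Gamma,\prec)$. The members of $Y$ involve fewer than $k$ vertices, so $\theta(\mu(S))=\gamma(r_1(S))$ for some $\gamma\colon\Comp(\Lambda)\to\{0,1\}$. Write $P_\gamma$ for $P_\theta$, and $Q_\gamma$ for the corresponding operator for the second coordinate. By symmetry, $Q_\gamma$ also maps $H$ into $H$. If no coordinate decides $S$, then $\chi_f(S)$ is a function $\delta$ of $A(S)$. Therefore $P_\gamma Q_\gamma\chi_f\in H$ is the coloring of an injection of type $p_1(\Lambda,\gamma,\delta)$.
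\end{proof}

It remains to find out what the functions of Definition~\ref{def:types} generate. If $f$ is one of them and both projections of $S$ are $k$-sets of color $a$, then $\chi_f(S)=a$. By induction, every term in $f$, automorphisms, and two variables $x,y$ therefore defines a function $e(x)$ or $e(y)$, with $e$ a self-embedding, or else a binary injection. In particular, all unary functions generated by $f$ are self-embeddings. Moreover, if $f$ generates a binary injection $f'$, then $\chi_{f'}$ is a limit of colorings $\chi_t$ of injective terms $t$.

\begin{lem}\label{lem:max}
If $f$ is of type $\max(\Lambda,\delta)$ or $\min(\Lambda,\delta)$, then every binary injection generated by $f$ has the coloring $\chi_f$.
\end{lem}
\begin{proof}
We treat $\max$ and show by induction that $\chi_t=\chi_f$ for injective terms $t$. Outer automorphisms do not affect the coloring, so let $t=f(t_1,t_2)$. The coloring $\chi_f$ is invariant under self-embeddings in each coordinate and under exchanging the coordinates. This settles the case in which neither $t_1$ nor $t_2$ is injective. If both are, then $\chi_t=\max(\chi_f,\chi_f)$. In the remaining case we may assume that $t_1=e(x)$ and that $t_2$ is injective. Then $\chi_t(S)$ is the maximum of $\chi_f(S)$ and, if the first coordinate decides $S$, its vote. This vote is at most $\chi_f(S)$.
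\end{proof}

Now let $f$ be of type $p_1(\Lambda,\gamma,\delta)$. A \emph{variant} of $\chi_f$ is a coloring defined in the same way as $\chi_f$, with the following freedom:
\begin{itemize}
\item either coordinate may be the one that is consulted first;
\item $r_1(S)$, $r_2(S)$, the rows of $A(S)$, and the columns of $A(S)$ may be arranged according to four arbitrary linear orders $<_1,\dots,<_4$ of $V$;
\item $A(S)$ may be transposed before $\delta$ is applied.
\end{itemize}
These choices are made once for all $S$. The variants form a closed set, since the space of linear orders is compact.

\begin{lem}\label{lem:variant}
The coloring of every binary injection generated by $f$ is a variant of $\chi_f$.
\end{lem}
\begin{proof}
We use induction on injective terms $t=f(t_1,t_2)$. If $t_1$ is injective, then $\chi_t=\chi_{t_1}$. Otherwise we may assume that $t_1=e(x)$, since the set of variants is invariant under exchanging the coordinates. If $t_2=e'(y)$, then $\chi_t$ is the variant given by pulling $\prec$ back along $e$ and $e'$.

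Suppose that $t_2$ is injective. If the first coordinate decides $S$, then $\chi_t(S)$ is its vote with respect to the order pulled back along $e$. If not, then $\chi_t(S)=\chi_{t_2}(S)$. On the latter sets it does not matter which coordinate the variant $\chi_{t_2}$ consults first. So $\chi_t$ is a variant, with $<_2,<_3,<_4$ and the choice of transposition taken from $\chi_{t_2}$.
\end{proof}

\begin{lem}\label{lem:equiv}
The functions of Definition~\ref{def:types} that are generated by $f$ are exactly those of the types $p_1(\Lambda,\gamma',\delta\circ\sigma)$ with $\gamma'\in\{\gamma,\gamma\circ\rev\}$ and $\sigma\in\D$.
\end{lem}
\begin{proof}
Let $f'$ be such a function generated by $f$, so that $\chi_{f'}$ is a variant of $\chi_f$. The sets $S$ on which both projections are injective show that $f'$ has a type $p_1(\Lambda',\gamma',\delta')$, and that the variant consults the first coordinate first. If only $\pi_2$ is injective on $S$, then the variant ignores the color of $\pi_2[S]$ iff $r_1(S)\in\Comp(\Lambda)$. Hence $\Lambda'=\Lambda$. By Ramsey's theorem, there is an infinite $W\subseteq V$ on which each of $<_1,\dots,<_4$ equals $\prec$ or its reverse. Every matrix in question occurs as $A(S)$ for some $S\subseteq W^2$. Comparing the two descriptions of $\chi_{f'}$ on $W^2$ gives $\gamma'\in\{\gamma,\gamma\circ\rev\}$ and $\delta'=\delta\circ\sigma$ with $\sigma\in\D$.

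Conversely, let $\gamma'$ and $\sigma$ be given, and let $H$ belong to the clone generated by $f$. By (O), we can reverse the order in either argument of $f$ on any finite set, and we can also exchange the arguments. So $H$ contains a coloring $h$ with $h(S)=\delta(\sigma(A(S)))$ whenever no coordinate decides $S$. For an injection $t$ in the clone, the term $f(\alpha\pi_1,t)$ realizes $P_{\gamma'}\chi_t$ on a given finite set if $\alpha$ preserves or reverses the order there, as appropriate. So $P_{\gamma'}$ and $Q_{\gamma'}$ map $H$ into $H$. The coloring $P_{\gamma'}Q_{\gamma'}h$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g$ be non-trivial. If $g$ generates a non-trivial unary function, then it generates one of (1)--(4), by Proposition~\ref{prop:unary}. Otherwise $g$ is essential and generates one of (5)--(7), by Proposition~\ref{prop:find}. In particular, every minimal function is equivalent to a function in the list.

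The unary entries are minimal by Proposition~\ref{prop:unary}. Let $f$ be a binary entry, and let $g$ be a non-trivial function generated by $f$. Since all unary functions generated by $f$ are self-embeddings, $g$ is essential and generates a binary entry $f'$. By Lemmas~\ref{lem:max} and~\ref{lem:equiv}, $f'$ generates $f$. So $f$ is minimal.

Unary functions do not generate essential ones. The coloring of a binary entry determines its type and parameters, because every matrix occurs as $A(S)$ with any prescribed colors of the injective projections. Hence Proposition~\ref{prop:unary} and Lemmas~\ref{lem:max} and~\ref{lem:equiv} also give the assertions on equivalence.
\end{proof}

\section{Counting minimal functions}\label{sect:count}

We prove Corollary~\ref{cor:count}. The formula for $N_k$ is immediate from Theorem~\ref{thm:main}.

\subsection{The random graph}\label{sub:graph}
For $k=2$ we have $I_2=\{0,1\}$, and $\Mat(\Lambda)$ is always empty. The choice $\Lambda=\emptyset$ gives three functions: in the language of~\cite{BP}, the balanced injections of types $p_1$, $\max$ and $\min$. The choice $\Lambda=\Part$ gives four: the $E$-dominated injection of type $\max$, the injection of type $p_1$ that is balanced in the first and $E$-dominated in the second argument, and their duals. So $N_2=5+7=12$.

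The main theorem of~\cite{BP} also lists, as item (9), an injection $f$ with $\chi_f(S)=\chi(\pi_1[S])$ when both projections are injective on $S$, and $\chi_f(S)=1$ otherwise. Put $g(x,y):=f(x,f(x,y))$. Since $f$ is injective, $\chi_g(S)=\chi(\pi_1[S])$ whenever $\pi_1$ is injective on $S$, and $\chi_g(S)=1$ otherwise. So $g$ is item (10) of that theorem, and is of type $p_1(\Part,\gamma,\delta)$ with $\gamma\equiv1$. By Lemma~\ref{lem:variant}, every binary injection generated by $g$ has a coordinate $j$ such that it gives $S$ the color of $\pi_j[S]$ whenever $\pi_j$ is injective on $S$. The function $f$ has no such coordinate. Thus $f$ is not minimal, and neither is its dual.

\subsection{Random hypergraphs}
For $k=3$ we have $I_3=\{0\}$. If $2+1\in\Lambda$, then $\Mat(\Lambda)$ is empty. Otherwise it consists of the four $2\times2$ matrices with one zero, on which $\D$ acts as on the corners of a square. The numbers are as follows.
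$$\begin{array}{c|cccc}
\Lambda&\emptyset&\{3\}&\{2+1\}&\Part\\ \hline
g_\Lambda&1&2&3&6\\
d_\Lambda&6&6&1&1\\
s_\Lambda&2&2&1&1
\end{array}$$
Hence $N_3=4+10+16+5+8=43$.

In general, put $m_k:=|\Mat(\emptyset)|$. There are at most $3^{2^{k-1}}$ pairs $(\Lambda,\gamma)$, so
$$2^{m_k-3}<N_k\leq k+3+3\cdot3^{2^{k-1}}\cdot2^{m_k}.$$
Let $a_k$ be the number of $0$-$1$ matrices with $k$ ones and no zero row or column. The number of those with $k$ rows is the number $b_k$ of ordered partitions of a $k$-set, and so $m_k=a_k-2b_k+k!$. In particular, $m_4=196-150+24=70$. Cameron, Prellberg and Stark~\cite{CPS} proved that $a_k$ is asymptotic to the expression in Corollary~\ref{cor:count}. Since $b_k=O(k!/(\ln2)^k)$, we obtain $\log_2N_k\sim m_k\sim a_k$.

\subsection{Henson hypergraphs}
On $H_{k,n}$ the function $e_E$ does not exist. Nor does any switch, since switching a complete hypergraph on $n$ vertices gives a member of the age, which switches back to a complete one. So the minimal unary functions are the constant and $e_N$. A binary entry exists iff its coloring makes no $n$-subset of $V^2$ complete, which is a finite condition.

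Let $k=2$, and let $K$ be a clique with $n-1$ vertices. Five of the seven binary types make $K^2$ a clique, of size $(n-1)^2\geq n$. The other two are the types $\min$ and $p_1$ with $\Lambda=\Part$ and $\gamma\equiv0$. For these, $\pi_1$ is a homomorphism from the resulting graph on $V^2$ to $H_{2,n}$, so they exist. Thus $H_{2,n}$ has four minimal functions. \qed

\end{document}
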